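\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\front}{front}
\newcommand{\cE}{\mathcal{E}}

\title{Approximating permanents of weakly chained diagonally dominant
tensors in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Barvinok showed that the permanent of a complex matrix or tensor can be
  approximated in quasi-polynomial time if, in every row, the diagonal
  entry outweighs the remaining entries by a fixed factor $\lambda>1$.
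  We give a deterministic \emph{polynomial time} algorithm for this
  problem, with no sparsity assumption.
  We then dispense with the fixed factor.
  For \emph{weakly chained diagonally dominant} tensors, which may have
  only one strictly dominant row, we give a randomized algorithm whose
  cost is polynomial in the exit time of a random walk on the graph of
  the tensor.
  In particular, $\lambda=1+1/\operatorname{poly}(n)$ is tractable,
  whereas $\lambda=1-1/\operatorname{poly}(n)$ is shown to be NP-hard.
  As applications, we approximate in randomized polynomial time the
  permanent of the Laplacian of any weighted graph, and we count
  weighted perfect matchings in hypergraphs of unbounded degree.
\end{abstract}

\section{Introduction}

This paper concerns the approximation problem
\begin{equation}\label{eq:problem}
  \text{find }Y\in\mathbb{C}\text{ such that }
  |Y-\per A|\leq\epsilon\,|\per A|
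\end{equation}
where $0<\epsilon<1$ is rational, $A=(a_{i_1\cdots i_m})$ is a complex
tensor of order $m\geq2$ and dimension $n$, and
\[
  \per A=\sum_{\sigma_2,\ldots,\sigma_m}\ \prod_{i=1}^n
  a_{i\,\sigma_2(i)\cdots\sigma_m(i)},
\]
the sum being over permutations of $[n]=\{1,\ldots,n\}$.
The order $m$ is fixed throughout, and implied constants may depend on it.
The input lists the nonzero entries of $A$, which have rational real and
imaginary parts. We write $N$ for its length in bits.

For $m=2$, $\per A$ is the usual permanent.
Jerrum, Sinclair, and Vigoda \cite{JSV} solve \eqref{eq:problem} in
randomized polynomial time when the entries are nonnegative.
Once negative entries are allowed, it is NP-hard to decide whether the
permanent vanishes \cite{Valiant}.
For $m>2$, $\per A$ counts weighted perfect matchings in an $m$-partite
hypergraph, so that vanishing is NP-hard to decide even for entries in
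$\{0,1\}$.

One hypothesis that makes \eqref{eq:problem} easier for all $m$ and all
phases is diagonal dominance.
Barvinok \cite{Barvinok19} solves \eqref{eq:problem} in quasi-polynomial
time when every row is dominant by a fixed factor
(Proposition~\ref{prop:barvinok}).
His interpolation method \cite{Barvinok16} computes about
$\log(n/\epsilon)$ Taylor coefficients by enumeration.
The technique of Patel and Regts \cite{PR} makes algorithms of this kind
polynomial when the underlying graph has bounded degree, but the exponent
grows with the degree (see also \cite{HSV}).
To the best of our knowledge, it has remained open whether there is a
polynomial time algorithm without a degree bound, and whether the fixed
factor is needed.
Our goal is to settle both questions.

The starting point is an idea of Azimzadeh and Bayraktar \cite{AB}, who
extend a matrix notion \cite{SC} to tensors.
They show that, for nonsingularity, it is enough for \emph{some} rows to
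be strictly dominant, provided that the others are weakly dominant and
are joined to a strictly dominant row by walks in the graph of the tensor.
Such a tensor is called \emph{weakly chained diagonally dominant}
(w.c.d.d.).
We choose these walks at random.
The expected lifetime of the resulting process is a number $\tau(A)$
which is finite exactly when $A$ is w.c.d.d.\ (Definition~\ref{def:exit}
and Lemma~\ref{lem:exit}).
It controls the cost of \eqref{eq:problem}:

\begin{theorem}\label{thm:main}
  Let $A$ be a complex w.c.d.d.\ tensor and let $\tau\geq\tau(A)$ be a
  given integer. Then:
  \begin{enumerate}[label=(\roman*)]
    \item\label{it:lower}
      $|\per A|\geq\tau^{-n}\prod_i|a_{i\cdots i}|>0$.
    \item\label{it:random}
      A randomized algorithm solves \eqref{eq:problem} with probability
      at least $3/4$ in time polynomial in $N$, $\tau$, and $1/\epsilon$.
    \item\label{it:det}
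      A deterministic algorithm solves \eqref{eq:problem} in time
      $(N\tau/\epsilon)^{O(\tau)}$.
  \end{enumerate}
\end{theorem}

Dominance by a factor $\lambda>1$ gives $\tau(A)\leq\lambda/(\lambda-1)$
(Lemma~\ref{lem:exit}), and hence:

\begin{corollary}\label{cor:main}
  Let $\lambda>1$, and consider complex tensors that satisfy
  \begin{equation}\label{eq:lambda}
    |a_{i\cdots i}|\geq\lambda
    \sum_{(i_2,\ldots,i_m)\neq(i,\ldots,i)}|a_{ii_2\cdots i_m}|
    \qquad\text{for all }i.
  \end{equation}
  For fixed $\lambda$, \eqref{eq:problem} can be solved deterministically
  in time polynomial in $N$ and $1/\epsilon$.
  For variable $\lambda$, it can be solved with probability at least
  $3/4$ in time polynomial in $N$, $1/\epsilon$, and $1/(\lambda-1)$.
\end{corollary}

This improves both the running time and the range of the closest earlier
result:

\begin{proposition}[\cite{Barvinok19}]\label{prop:barvinok}
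  Fix $\lambda>1$. For tensors satisfying \eqref{eq:lambda},
  \eqref{eq:problem} can be solved deterministically with
  $n^{O(\log n-\log\epsilon)}$ operations.
\end{proposition}

The range cannot be pushed past $\lambda=1$:

\begin{theorem}\label{thm:hard}
  Fix $0<\beta<1$. It is NP-hard to decide whether $\per A\neq0$ for
  real tensors with unit diagonal in which the off-diagonal entries of
  each row have absolute values summing to at most $1+n^{-\beta}$.
\end{theorem}

We collect definitions in Section~\ref{sec:prelim} and study the exit
time in Section~\ref{sec:exit}.
Section~\ref{sec:blocks} expresses a ratio of permanents as an
expectation.
Theorems~\ref{thm:main} and~\ref{thm:hard} are proved in
Sections~\ref{sec:proof} and~\ref{sec:hard}.
Section~\ref{sec:application} treats Laplacians and hypergraph matchings.

\section{Preliminaries}\label{sec:prelim}

Row $i$ of a tensor consists of the entries with first index $i$.
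Its diagonal entry is $a_{i\cdots i}$.

\begin{definition}
  Row $i$ is \emph{weakly dominant} if the inequality in
  \eqref{eq:lambda} holds for $i$ with $\lambda=1$, and \emph{strictly
  dominant} if that inequality is strict.
  A tensor is \emph{weakly} (resp.\ \emph{strictly}) \emph{diagonally
  dominant}, abbreviated w.d.d.\ (resp.\ s.d.d.), if all its rows are
  weakly (resp.\ strictly) dominant.
\end{definition}

\begin{definition}[\cite{AB}]
  The \emph{graph} of $A$ has vertex set $[n]$, and an edge $i\to j$
  whenever $j\in\{i_2,\ldots,i_m\}$ for some nonzero entry
  $a_{ii_2\cdots i_m}$.
  A w.d.d.\ tensor is \emph{w.c.d.d.}\ if from every vertex there is a
  walk, possibly of length zero, to a strictly dominant row.
\end{definition}

A w.d.d.\ tensor with a zero diagonal entry has a zero row.
It is then not w.c.d.d., and its permanent is zero.
Otherwise we may divide each row by its diagonal entry, which divides the
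permanent by $\prod_ia_{i\cdots i}$.
Until the end of Section~\ref{sec:proof}, we therefore assume that
\emph{all diagonal entries equal one}.

\begin{definition}
  An \emph{arrow} is an off-diagonal index tuple $e=(e_1,\ldots,e_m)$
  with $a_e\neq0$.
  Its \emph{tail} is $e_1$ and its \emph{targets} are $e_2,\ldots,e_m$.
  We write $\cE_i$ for the set of arrows with tail $i$, and
  $r_i=\sum_{e\in\cE_i}|a_e|$.
\end{definition}

Thus $A$ is w.d.d.\ if and only if $r_i\leq1$ for all $i$.
Let $A_z$ be obtained from $A$ by multiplying the off-diagonal entries by
$z\in\mathbb{C}$, and let $A[v]$ be the subtensor with all indices in
$[v]$. The empty tensor has permanent one. Put
\begin{equation}\label{eq:ratio}
  F_v(z)=\frac{\per A_z[v]}{\per A_z[v-1]},\qquad1\leq v\leq n.
\end{equation}
This is a rational function with $F_v(0)=1$.
When no denominator vanishes at $z=1$, we have $\per A=\prod_vF_v(1)$.

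\section{The exit time of a chained tensor}\label{sec:exit}

\begin{definition}\label{def:exit}
  Let $A$ be w.d.d., and consider the following random walk on $[n]$.
  At vertex $i$, it is killed with probability $1-r_i$.
  Otherwise it picks $e\in\cE_i$, each $e$ having probability $|a_e|$,
  and moves to $e_k$ with $k$ uniform in $\{2,\ldots,m\}$.
  Let $t_i$ be the expected number of steps taken from $i$, including
  the killing step.
  The \emph{exit time} of $A$ is $\tau(A)=\max_it_i$.
\end{definition}

For a tensor with general nonzero diagonal, $\tau(A)$ refers to the
normalized tensor. Conditioning on the first step gives the linear system
\begin{equation}\label{eq:exit}
  t_i=1+\sum_{e\in\cE_i}|a_e|\,\frac{t_{e_2}+\cdots+t_{e_m}}{m-1}.
\end{equation}

\begin{lemma}\label{lem:exit}
  A w.d.d.\ tensor $A$ is w.c.d.d.\ if and only if $\tau(A)<\infty$.
  If $r_i\leq1-\delta$ for all $i$, where $\delta>0$, then
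  $\tau(A)\leq1/\delta$.
\end{lemma}

\begin{proof}
  The walk can move from $i$ to $j\neq i$ exactly when $i\to j$ is an
  edge, and it can be killed exactly at the strictly dominant rows.
  A finite Markov chain has finite expected lifetime from every state if
  and only if killing can be reached from every state.
  In the second claim, each step kills with probability at least $\delta$.
\end{proof}

The next lemma spreads the surplus of the strictly dominant rows over all
rows. It is used only in the analysis, not in the algorithms.

\begin{lemma}\label{lem:scale}
  If $A$ is w.c.d.d., there is a tensor $A'$ with unit diagonal such that
  $r_i'\leq1-1/\tau(A)$ for all $i$, and $\per A'_z[v]=\per A_z[v]$ for
  all $v$ and $z$.
\end{lemma}

\begin{proof}
  Let $x_i=t_i^{1/(m-1)}$ and
  $a'_e=a_e\,x_{e_2}\cdots x_{e_m}/x_{e_1}^{m-1}$ for every tuple $e$.
  In each term of $\per A'_z[v]$, every $x_i$ with $i\leq v$ occurs
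  $m-1$ times in the numerator and $m-1$ times in the denominator.
  The permanents therefore agree.
  By the inequality of arithmetic and geometric means and
  \eqref{eq:exit},
  \[
    r'_i\leq\frac1{t_i}\sum_{e\in\cE_i}|a_e|\,
    \frac{t_{e_2}+\cdots+t_{e_m}}{m-1}=1-\frac1{t_i}.\qedhere
  \]
\end{proof}

\begin{rem}\label{rem:example}
  Take a connected simple graph on $[n]$.
  Place arbitrary complex numbers of modulus one at the positions
  $(i,j)$ and $(j,i)$ of each edge.
  Give diagonal entry $i$ modulus $\deg(i)$, except that entry $1$ has
  modulus $\deg(1)+1$.
  Only one row of this matrix is strictly dominant.
  Its exit time is the largest expected time for simple random walk to
  hit a pendant vertex attached to vertex $1$, which is $O(n^3)$.
  Theorem~\ref{thm:main}\ref{it:random} thus runs in polynomial time.
\end{rem}

\section{Blocks and histories}\label{sec:blocks}

In this section, $A$ is s.d.d.
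We first group the terms of the permanent into pieces that play the role
of the cycles of a permutation.

\begin{definition}
  A \emph{pattern} is a set $X$ of arrows with distinct tails.
  We write $V(X)$ for its set of tails and $a(X)=\prod_{e\in X}a_e$.
  A vertex is \emph{pending} for $X$ if it is a target of an arrow of $X$
  but is not in $V(X)$.
  A vertex $j$ is \emph{reachable} from $i$ in $X$ if zero or more moves
  from the tail of an arrow of $X$ to one of its targets lead from $i$
  to $j$.

  A \emph{block} is a nonempty pattern $\gamma$ such that, for each
  $k\geq2$, the map $e_1\mapsto e_k$ $(e\in\gamma)$ permutes $V(\gamma)$,
  and any two vertices of $V(\gamma)$ are reachable from each other in
  $\gamma$.
\end{definition}

If a block $\gamma$ lies in a pattern $X$ and $i\in V(\gamma)$, then
$V(\gamma)$ is exactly the set of vertices reachable from $i$ in $X$.
Hence \emph{distinct blocks in one pattern have disjoint vertex sets}.

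For a nonzero term of $\per A$, consider the orbits of the group generated
by $\sigma_2,\ldots,\sigma_m$.
An orbit of size one contributes a diagonal entry.
Every other orbit carries a block, since the inverse of a permutation is
one of its powers. This correspondence is bijective, so
\begin{equation}\label{eq:blocks}
  \per A=\sum_{\Gamma}\prod_{\gamma\in\Gamma}a(\gamma),
\end{equation}
where $\Gamma$ ranges over the sets of pairwise vertex-disjoint blocks.

\begin{definition}
  A \emph{history} is a tuple $h=(h_1,\ldots,h_n)$, where $h_i$ is a
  finite word over the alphabet $\cE_i$.
  The first letters of the nonempty words form a pattern $\front(h)$.
  If a block $\gamma$ lies in $\front(h)$, then $h-\gamma$ is obtained by
  deleting those letters.
  We call $h$ \emph{erasable} if a sequence of such deletions empties all
  of its words.
\end{definition}

Erasable histories are heaps of blocks in the sense of Viennot
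\cite{Viennot}, and Lemma~\ref{lem:inverse} is an instance of the
Cartier--Foata inversion formula \cite{CF}. We include the short proofs.

\begin{lemma}\label{lem:order}
  If $h$ can be erased by $c$ deletions and $\gamma\subset\front(h)$ is a
  block, then $h-\gamma$ can be erased by $c-1$ deletions.
  Consequently, all erasing sequences for $h$ have the same length $c(h)$.
\end{lemma}

\begin{proof}
  In an erasing sequence, consider the first block that meets
  $V(\gamma)$. Just before its deletion, both it and $\gamma$ lie in the
  front, so it equals $\gamma$.
  The earlier blocks are vertex-disjoint from $\gamma$, so $\gamma$ may be
  deleted first. The last claim follows by induction on the number of
  letters.
\end{proof}

For erasable $h$, let $W(h)$ be $(-1)^{c(h)}$ times the product of $a_e$
over all letters $e$ of $h$.
Sums over $h$ are always over erasable histories.
They converge absolutely, since
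$\sum_h|W(h)|\leq\prod_i(1-r_i)^{-1}$.

\begin{lemma}\label{lem:inverse}
  $\per A\cdot\sum_hW(h)=1$. In particular, $\per A\neq0$.
\end{lemma}

\begin{proof}
  Expand the product using \eqref{eq:blocks}.
  Prepending the blocks of $\Gamma$ to $h$ gives an erasable history $h'$
  with $W(h')=(-1)^{|\Gamma|}W(h)\prod_{\gamma\in\Gamma}a(\gamma)$.
  By Lemma~\ref{lem:order}, the pairs $(\Gamma,h)$ that give a fixed $h'$
  correspond to the subsets $\Gamma$ of the set of blocks in
  $\front(h')$.
  The signs $(-1)^{|\Gamma|}$ sum to zero unless this set is empty, that
  is, unless $h'$ is the empty history.
\end{proof}

The nonvanishing in Lemma~\ref{lem:inverse} is due to Brenner
\cite{Brenner} for matrices and to Barvinok \cite{Barvinok19} for tensors.
What we need is the more precise statement that a ratio of permanents is
the mean of a bounded random variable.
This variable is produced by Algorithm~\ref{alg:explore}, which follows
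random arrows from vertex $n$ and erases the blocks it meets.
It is a local form of Wilson's cycle popping \cite{Wilson} and of the
partial rejection sampling of Guo, Jerrum, and Liu \cite{GJL}, with phases
attached.

\begin{algorithm}[ht]
  \begin{algorithmic}[1]
    \Procedure{Explore}{$A$}
    \State $X\gets\emptyset$, $\Phi\gets1$
    \Loop
    \State $u\gets n$ if $X=\emptyset$; otherwise $u\gets$ the least
    vertex pending for $X$
    \State \textbf{if} there is no such vertex \textbf{then return} $0$
    \State Draw $e\in\cE_u$ with probability $|a_e|$; with the remaining
    probability, \textbf{return} $0$
    \State $X\gets X\cup\{e\}$, $\Phi\gets\Phi\,a_e/|a_e|$
    \If{$X$ contains a block $\gamma$}
    \State \textbf{if} $n\in V(\gamma)$ \textbf{then return} $\Phi$
    \State $X\gets X\setminus\gamma$, $\Phi\gets-\Phi$
    \EndIf
    \EndLoop
    \EndProcedure
  \end{algorithmic}
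  \caption{An estimator for a ratio of permanents}\label{alg:explore}
\end{algorithm}

Call one pass through the loop a \emph{round}.
At the start of each round, $X$ contains no block and every vertex of
$V(X)$ is reachable from $n$ in $X$.
Indeed, a new block must contain $e$, so it is unique.
No walk leaves a block, so deleting one does not affect the reachability
of the remaining tails.
In particular, if the new block contains vertex $n$, it is all of $X$.

\begin{proposition}\label{prop:explore}
  Define $K$ by $\per A=(1+K)\per A[n-1]$.
  Then {\sc Explore} halts almost surely, and its output has mean $K$.
  In particular, $|K|\leq r_n$.
\end{proposition}

\begin{proof}
  Each round halts with probability at least $\min_i(1-r_i)>0$.
  Write $Q=\per A[n-1]$, which is nonzero by Lemma~\ref{lem:inverse}.
  Multiplying the off-diagonal entries of row $n$ by $w$, where
  $|w|\leq1$, turns the permanent into $(1+wK)Q$.
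  Lemma~\ref{lem:inverse} gives $\sum_hW(h)w^{|h_n|}=1/((1+wK)Q)$.
  Comparing coefficients of $w$,
  \begin{equation}\label{eq:coefficients}
    \sum_{|h_n|=0}W(h)=\frac1Q,\qquad\sum_{|h_n|=1}W(h)=-\frac KQ.
  \end{equation}
  For a pattern $X$, define
  \[
    G(X)=\frac1{a(X)}\sum_{|h_n|=1,\ X\subset\front(h)}W(h).
  \]
  Then $G(\emptyset)=-K/Q$, and $G$ has four further properties.
  \begin{enumerate}[label=(\alph*)]
    \item If $u$ is pending for $X$, or if $X=\emptyset$ and $u=n$, then
      $G(X)=\sum_{e\in\cE_u}a_eG(X\cup\{e\})$.
      To see this, note that $h_u$ is nonempty for every $h$ in the sum.
      For pending $u$, this is because an arrow with target $u$ is deleted
      as part of a block having $u$ as a tail.
      Now split the sum according to the first letter of $h_u$.
    \item If $\gamma\subset X$ is a block and $n\notin V(\gamma)$, then
      $G(X)=-G(X\setminus\gamma)$.
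      By Lemma~\ref{lem:order}, $h\mapsto h-\gamma$ is a bijection between
      the two ranges of summation, and $W(h)=-a(\gamma)W(h-\gamma)$.
    \item If $X$ is a block and $n\in V(X)$, then $G(X)=-1/Q$.
      This follows from the same bijection and \eqref{eq:coefficients}.
    \item If $X$ is nonempty and has no block and no pending vertex, then
      $G(X)=0$.
      Suppose $X\subset\front(h)$ with $h$ erasable, and consider the
      first deleted block that meets $V(X)$.
      At that moment $X$ is still in the front, and no arrow of $X$ leads
      out of $V(X)$. So the block lies in $X$, a contradiction.
  \end{enumerate}
  Consider the process that equals $\Phi G(X)$ at the start of each round,
  and equals $-1/Q$ times the output after the algorithm has halted.
  By (a)--(d), it is a martingale.
  It is bounded, because there are finitely many patterns.
  Its limit therefore has mean $G(\emptyset)=-K/Q$, so the output has
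  mean $K$.
  Finally, the output has modulus at most one, and it is zero with
  probability at least $1-r_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section, $A$ is w.c.d.d.\ and $\tau\geq\tau(A)$ is an integer.

\subsection{Truncation}

As in the interpolation method \cite{Barvinok16}, we reduce the problem to
a Taylor polynomial of low degree. Set
\[
  L=2\tau\left\lceil\log_2(64n\tau^3/\epsilon)\right\rceil.
\]

\begin{lemma}\label{lem:taylor}
  For each $v$, $\per A[v]\neq0$ and $1/\tau\leq|F_v(1)|\leq2$.
  The Taylor polynomials of degree $L$ of $F_v$ and $1/F_v$ about $0$
  approximate these functions at $z=1$ with relative error at most
  $\epsilon/(8n)$.
\end{lemma}

\begin{proof}
  Let $\rho=1+1/(2\tau)$ and $|z|\leq\rho$, and take $A'$ from
  Lemma~\ref{lem:scale}.
  In each row of $A'_z[v]$, the off-diagonal moduli sum to at most
  $|z|(1-1/\tau)\leq1-1/(2\tau)$.
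  By Lemma~\ref{lem:inverse} and Proposition~\ref{prop:explore},
  $\per A_z[v]\neq0$ and
  \[
    |F_v(z)-1|\leq|z|(1-1/\tau).
  \]
  Taking $z=1$ gives the first claim.
  Moreover, $F_v$ and $1/F_v$ are analytic and bounded by $2\tau$ on the
  disc $|z|\leq\rho$.
  By Cauchy's estimate and $\rho^{2\tau}\geq2$, the truncation error of
  either function at $z=1$ is at most
  \[
    2\tau\sum_{j>L}\rho^{-j}=4\tau^2\rho^{-L}
    \leq\frac{\epsilon}{16n\tau}.
  \]
  Divide by $|F_v(1)|\geq1/\tau$ or by $|1/F_v(1)|\geq1/2$.
\end{proof}

\begin{proof}[Proof of \ref{it:lower}]
  Multiply the bounds $|F_v(1)|\geq1/\tau$ over $v$.
\end{proof}

\subsection{The randomized algorithm}

We estimate the Taylor polynomial by sampling instead of enumerating its
terms. The same general strategy is applied to a different expansion in
\cite{Chen}.

\begin{proof}[Proof of \ref{it:random}]
  The draws in {\sc Explore} make sense for any w.d.d.\ tensor.
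  Run it on $A[v]$, and let $k_\ell$ be the expectation of the output
  restricted to the event that it halts in round $\ell$.
  For $0<z<1$, the tensor $A_z[v]$ is s.d.d.
  A run with nonzero output in round $\ell$ draws exactly $\ell$ arrows.
  Passing from $A[v]$ to $A_z[v]$ multiplies its probability by $z^\ell$
  and leaves its output unchanged.
  Proposition~\ref{prop:explore} thus gives
  $F_v(z)=1+\sum_\ell k_\ell z^\ell$ for $0<z<1$, so the $k_\ell$ are the
  Taylor coefficients of $F_v$.

  Stop {\sc Explore} after $L$ rounds, with output $0$ if it has not yet
  halted. Let $Y_v$ be one plus the average of
  $s=\lceil1024n\tau/\epsilon^2\rceil$ such runs, all runs being
  independent. The algorithm returns $Y=\prod_vY_v$.

  The mean $\mu_v$ of $Y_v$ is the value at $1$ of the Taylor polynomial
  of $F_v$. By Lemma~\ref{lem:taylor}, $|\mu_v|\geq1/(2\tau)$, and
  $\prod_v\mu_v$ approximates $\per A$ with relative error at most
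  $e^{\epsilon/8}-1\leq\epsilon/4$.
  One run has variance at most
  \[
    1-|\mu_v-1|^2\leq2\left(1-|\mu_v-1|\right)\leq2|\mu_v|,
  \]
  so $\mathbb{E}|Y_v/\mu_v-1|^2\leq4\tau/s$. By independence,
  \[
    \mathbb{E}\left|\frac{Y}{\prod_v\mu_v}-1\right|^2
    \leq e^{4n\tau/s}-1\leq\frac{\epsilon^2}{128}.
  \]
  By Chebyshev's inequality, with probability at least $7/8$ the relative
  error of $Y$ is at most $(1+\epsilon/4)^2-1\leq3\epsilon/4$.

  There are at most $nsL=O(n^2\tau^2\epsilon^{-2}\log(2n\tau/\epsilon))$
  rounds. Each takes polynomial time, since the only candidate for a block
  is given by the vertices reachable from $u$.
  The numbers $|a_e|$ may be irrational.
  We simulate each draw with fair bits to within total variation distance
  $1/(8nsL)$, which adds at most $1/8$ to the failure probability.
  Polynomially many bits of the phases determine $Y$ to within
  $\epsilon\tau^{-n}/4$, which is at most $\epsilon|\per A|/4$ by
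  \ref{it:lower}.
\end{proof}

\subsection{The deterministic algorithm}

A Taylor coefficient of degree $j$ involves $n^{\Theta(j)}$ configurations
of arrows. The following result avoids listing them.

\begin{proposition}\label{prop:coefficients}
  Given a w.d.d.\ tensor, an integer $L\geq1$, and a rational
  $0<\alpha<1$, one can deterministically compute the sum of the Taylor
  coefficients of $1/F_n$ of degree at most $L$, with absolute error at
  most $\alpha$, in time $(N2^L/\alpha)^{O(1)}$.
\end{proposition}

The proof has two steps.
We first write $1/F_n$ as an entry of an operator that satisfies a
polynomial recursion.
This recursion reorganizes equations of Kirkwood--Salsburg type
\cite{GK}.
We then find a basis in which the operators can be compressed.

A \emph{state} is a tuple $S=(S_1,\ldots,S_n)$ of subsets of $[m]$.
We read $k\in S_i$ as saying that the pair $(k,i)$ has been \emph{struck
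out}. An index tuple $e$ \emph{covers} the pairs $(k,e_k)$,
$1\leq k\leq m$. Let
\[
  Z(S)=\sum_M\prod_{e\in M}(A_z)_e,
\]
where $M$ ranges over the sets of index tuples that cover no struck pair
and cover every other pair exactly once.
Let $S^0$ be the state in which nothing is struck out, and $S^1$ the state
in which exactly the pairs $(k,n)$, $1\leq k\leq m$, are. Then
\[
  Z(S^0)=\per A_z,\qquad Z(S^1)=\per A_z[n-1].
\]
Extend $Z$ linearly to the vector space that has the states as a basis.

Call vertex $i$ \emph{free} if $S_i=\emptyset$, \emph{full} if $S_i=[m]$,
\emph{open} if $S_i\neq\emptyset$ and $1\notin S_i$, and \emph{waiting} if
$S_i\neq[m]$ and $1\in S_i$.
Let $U(S)$ be the set of open or full vertices.
Write $S^{(i)}$ for $S$ with $S_i$ reset to $\emptyset$, and define linear
operators by
\[
  E_iS=\begin{cases}
    S,&i\text{ free or waiting},\\
    S^{(i)},&i\text{ full},\\
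    0,&i\text{ open},
  \end{cases}
  \qquad
  D_iS=\begin{cases}
    0,&i\text{ free or waiting},\\
    -S^{(i)},&i\text{ full},\\
    S,&i\text{ open}.
  \end{cases}
\]
For an arrow $e$, let $C_e$ strike out the pairs covered by $e$, and give
$0$ if one of them is already struck out.
Finally, define formal power series $P_i=\sum_{j\geq0}P_i^{(j)}z^j$ with
operator coefficients by
\begin{equation}\label{eq:recursion}
  P_i=E_i+z\sum_{e\in\cE_i}a_e\,P_{e_1}P_{e_2}\cdots P_{e_m}C_eD_i.
\end{equation}
This determines each $P_i^{(j)}$ from coefficients of lower degree.

\begin{lemma}\label{lem:operator}
  The coefficient of $S^0$ in $P_nS^1$ is the power series $1/F_n(z)$.
\end{lemma}

\begin{proof}
  We first check that, for every state $S$,
  \begin{equation}\label{eq:laplace}
    Z(S)=Z(E_iS)+z\sum_{e\in\cE_i}a_eZ(C_eD_iS).
  \end{equation}
  This is trivial if $i$ is free or waiting.
  If $i$ is open, expand $Z(S)$ according to the tuple that covers
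  $(1,i)$. This tuple cannot be diagonal, and \eqref{eq:laplace} follows.
  If $i$ is full, the same expansion of $Z(S^{(i)})$ reads
  $Z(S^{(i)})=Z(S)+z\sum_ea_eZ(C_eS^{(i)})$, which is again
  \eqref{eq:laplace}.

  If $Z\circ P_i=Z$ modulo $z^j$ for all $i$, then \eqref{eq:recursion}
  and \eqref{eq:laplace} give the same identity modulo $z^{j+1}$.
  Hence $Z\circ P_i=Z$.

  Next, we claim that every state $S'$ occurring in $P_i^{(j)}S$ satisfies
  $U(S')\subset U(S)\setminus\{i\}$.
  For $j=0$, this is clear from the definition of $E_i$.
  For $j>0$, the operator $C_eD_i$ changes the state only at the vertices
  $e_1=i,e_2,\ldots,e_m$.
  By induction, the subsequent factor from $P_{e_k}$ removes $e_k$ from
  $U$ and adds nothing to it. This proves the claim.

  Since $U(S^1)=\{n\}$, every vertex of a state $S'$ occurring in $P_nS^1$
  is free or waiting.
  If some vertex $i$ is waiting, pick $k\notin S'_i$.
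  Then strictly more pairs $(1,\cdot)$ than pairs $(k,\cdot)$ are struck
  out, so $Z(S')=0$.
  Thus only $S^0$ contributes to $Z(S^1)=Z(P_nS^1)$, and its coefficient
  is $Z(S^1)/Z(S^0)=1/F_n$.
\end{proof}

The space spanned by the states is a tensor product of $n$ spaces of
dimension $q=2^m$.
On one factor, let $T_{\xi\xi'}$ be the matrix unit sending the subset
$\xi'\subset[m]$ to the subset $\xi$.
As a basis for the operators on that factor, take the identity together
with all $T_{\xi\xi'}$ other than $T_{\emptyset\emptyset}$. Note that
\begin{equation}\label{eq:vacuum}
  T_{\emptyset\emptyset}=I-\sum_{\xi\neq\emptyset}T_{\xi\xi}.
\end{equation}
A \emph{monomial} $b$ is a tensor product of $n$ such basis elements, and
$|b|$ is the number of its factors that differ from the identity.
For an operator $P=\sum_bP_b\,b$, put
\[
  \|P\|_1=\sum_b|P_b|\,\kappa^{|b|},\qquad
  \|P\|_\infty=\max_b|P_b|,\qquad\text{where }\kappa=q^2.
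\]
Exactly one monomial has a nonzero entry from $S^1$ to $S^0$: the one with
factor $T_{\emptyset,[m]}$ at vertex $n$ and the identity elsewhere.
By Lemma~\ref{lem:operator}, \emph{the coefficient of this single monomial
in $P_n^{(j)}$ is the $j$-th Taylor coefficient of $1/F_n$}.
So it is enough to control errors in $\|\cdot\|_\infty$.

\begin{lemma}\label{lem:young}
  For all operators $P$ and $R$,
  \[
    \|PR\|_1\leq\|P\|_1\|R\|_1,\qquad
    \|PR\|_\infty\leq\|P\|_1\|R\|_\infty,\qquad
    \|PR\|_\infty\leq\|P\|_\infty\|R\|_1.
  \]
\end{lemma}

\begin{proof}
  On one factor, the product of two basis elements other than the identity
  is zero, a basis element, or \eqref{eq:vacuum}.
  In each case its coefficients lie in $\{0,\pm1\}$, and its norm is at
  most $q\kappa\leq\kappa^2$.
  Multiplying over the factors, a product $bb'$ of monomials has
  coefficients in $\{0,\pm1\}$ and $\|bb'\|_1\leq\kappa^{|b|+|b'|}$.
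  This gives the first inequality.

  Fix monomials $b$ and $b''$.
  If $b''$ occurs in $bb'$, then $b'$ agrees with $b''$ on every factor
  where $b$ is the identity.
  This leaves at most $\kappa^{|b|}$ choices for $b'$.
  The coefficient of $b''$ in $bR$ thus has modulus at most
  $\kappa^{|b|}\|R\|_\infty$, and the second inequality follows by summing
  over $b$. The third is symmetric.
\end{proof}

We now run \eqref{eq:recursion} and discard small coefficients as they
arise.
Thresholding of this kind is familiar from sparse Fourier approximation
\cite{KM} and from simulations of quantum dynamics \cite{BGC}.
Here Lemma~\ref{lem:young} provides a worst-case guarantee.

\begin{proof}[Proof of Proposition \ref{prop:coefficients}]
  The operators $E_i$ and $C_eD_i$ act on at most $m$ factors, and have
  integer coefficients.
  Their norms $\|\cdot\|_1$ are bounded by an integer $c_0\geq1$ that
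  depends only on $m$. Put
  \[
    \zeta=\frac1{2m(2c_0)^m},\qquad\eta=\frac{\alpha\zeta^L}2.
  \]
  Let $\tilde P_i^{(0)}=E_i$. For $j=1,\ldots,L$ and all $i$, expand
  \begin{equation}\label{eq:pruned}
    \sum_{e\in\cE_i}a_e\sum_{j_1+\cdots+j_m=j-1}
    \tilde P_{e_1}^{(j_1)}\cdots\tilde P_{e_m}^{(j_m)}C_eD_i
  \end{equation}
  in monomials, and obtain $\tilde P_i^{(j)}$ by deleting every monomial
  whose coefficient has modulus less than $\eta$.
  Return the sum over $j\leq L$ of the coefficient in $\tilde P_n^{(j)}$
  of the monomial identified above.

  \emph{Size.}
  Let $w_j$ be the largest of the norms $\|P_i^{(j)}\|_1$ and
  $\|\tilde P_i^{(j)}\|_1$ over all $i$.
  Deleting monomials does not increase $\|\cdot\|_1$, and $r_i\leq1$.
  Lemma~\ref{lem:young} therefore gives
  \[
    w_0\leq c_0,\qquad
    w_j\leq c_0\sum_{j_1+\cdots+j_m=j-1}w_{j_1}\cdots w_{j_m}.
  \]
  Since $c_0+c_0\zeta(2c_0)^m\leq2c_0$, induction on the upper limit of
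  summation yields
  \begin{equation}\label{eq:size}
    \sum_{j\leq L}\zeta^jw_j\leq2c_0.
  \end{equation}

  \emph{Error.}
  Let $\delta_j=\max_i\|P_i^{(j)}-\tilde P_i^{(j)}\|_\infty$, so that
  $\delta_0=0$.
  In \eqref{eq:pruned}, replace the factors by their exact values one at a
  time. By Lemma~\ref{lem:young},
  \[
    \delta_j\leq\eta+c_0\sum_{j_1+\cdots+j_m=j-1}\ \sum_{k=1}^m
    \delta_{j_k}\prod_{l\neq k}w_{j_l}.
  \]
  With $\Sigma=\sum_{j\leq L}\zeta^j\delta_j$, this and \eqref{eq:size}
  give
  \[
    \Sigma\leq\eta+c_0\zeta m(2c_0)^{m-1}\Sigma=\eta+\Sigma/4.
  \]
  Hence $\Sigma\leq2\eta$, and the output has error at most
  $\sum_{j\leq L}\delta_j\leq2\eta\zeta^{-L}=\alpha$.

  \emph{Time.}
  Every surviving coefficient has modulus at least $\eta$.
  By \eqref{eq:size}, the sum of $\kappa^{|b|}$ over the monomials $b$
  present in $\tilde P_i^{(j)}$ is at most
  \[
    \Lambda=2c_0\zeta^{-L}/\eta=4c_0\zeta^{-2L}/\alpha.
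  \]
  Each product in \eqref{eq:pruned} thus expands into at most
  $c_0\Lambda^m$ terms, and there are at most $NL^m$ products in all.
  If $d$ is a common denominator of the entries, every coefficient in
  degree $j$ is a Gaussian integer divided by $d^j$, and has modulus
  $2^{O(L)}$. Exact arithmetic therefore suffices, and the total time is
  $(N2^L/\alpha)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of \ref{it:det}]
  Apply Proposition~\ref{prop:coefficients} to each $A[v]$, with $L$ as in
  Lemma~\ref{lem:taylor} and $\alpha=\epsilon/(16n)$.
  Since $|1/F_v(1)|\geq1/2$, this gives $1/F_v(1)$ with relative error at
  most $\epsilon/(4n)$.
  The product of the results approximates $1/\per A$ with relative error
  at most $e^{\epsilon/4}-1\leq\epsilon/3$, and its reciprocal solves
  \eqref{eq:problem}.
  The time bound follows from $2^L=(N\tau/\epsilon)^{O(\tau)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:hard}}\label{sec:hard}

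We rely on the following reduction.

\begin{proposition}[{\cite{Valiant}}]
  From a Boolean formula in conjunctive normal form, one can compute in
  polynomial time a matrix with entries in $\{-1,0,1,2,3\}$ whose
  permanent is a power of $4$ times the number of satisfying assignments.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
  Let $B$ be such a matrix, of size $k\times k$, and write
  $B-I=(c_{ij})$. Put $\ell=\lceil\log_2(3k)\rceil$.
  Choose an integer $d$, polynomially bounded in $k$, with
  $d^{1-\beta}\geq(2k^2\ell)^\beta$.
  Let $g=1+1/d$ and $p=\ell d$, so that $g^p\geq2^\ell\geq3k$.

  For each ordered pair $(i,j)$, including those with $i=j$, add $p$ new
  vertices that form a path from $i$ to $j$.
  Give its first edge weight $c_{ij}g^{-p}$, and its other $p$ edges
  weight $g$.
  Let $A$ be the identity plus the weighted adjacency matrix of the
  resulting digraph.

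  A permutation with a nonzero term in $\per A$ either traverses such a
  path completely, collecting the weight $c_{ij}$, or fixes all its new
  vertices. Hence $\per A=\per B$.
  The off-diagonal absolute row sums are $g$ at the new vertices and at
  most $3kg^{-p}\leq1$ at the old ones.
  The dimension $n$ is at most $2k^2\ell d$, so $n^\beta\leq d$ and
  $g\leq1+n^{-\beta}$.

  For $m>2$, place the $(i,j)$ entry of $A$ at position $(i,j,\ldots,j)$
  of an otherwise zero tensor.
  This preserves both the permanent and the row sums.
\end{proof}

Any solution of \eqref{eq:problem} vanishes exactly when $\per A$ does.
So \eqref{eq:problem} has no randomized polynomial time algorithm on these
tensors unless $\mathrm{NP}=\mathrm{RP}$.

\begin{rem}\label{rem:open}
  We do not know whether the dependence on $\tau$ can be removed
  altogether, so as to cover every complex w.d.d.\ tensor.
  Already for matrices, this would include a delicate problem.
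  Let $P$ be the transition matrix of simple random walk on a loopless,
  strongly connected digraph with at least two vertices.
  Let each vertex choose an outgoing edge at random.
  By \eqref{eq:blocks}, which does not require dominance,
  \[
    \per(I-P)=\mathbb{E}\prod_\gamma\left(1+(-1)^{|\gamma|}\right),
  \]
  the product being over the cycles formed by the chosen edges.
  Some cycle is always formed, and any given cycle is the only one with
  positive probability.
  So $\per(I-P)\neq0$ if and only if the digraph has a cycle of even
  length. A polynomial time test for this is a deep theorem
  \cite{RST,McCuaig}.
\end{rem}

\section{Application to Laplacians and hypergraph matchings}
\label{sec:application}

In two important cases, positivity lets us drop the exit time entirely.

\subsection{Laplacians and nonnegative tensors}

Permanents of positive semidefinite matrices are NP-hard to approximate in
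general \cite{Meiburg}.
A known tractable class consists of the real symmetric matrices with
eigenvalues in $[1,2]$ \cite{Barvinok21}.
Graph Laplacians are singular, so they lie outside that class.
If the graph is not bipartite, the permanent has terms of both signs, so
\cite{JSV} does not apply either.

\begin{corollary}\label{cor:psd}
  Let $A$ be w.d.d., and suppose that it is either a Hermitian matrix with
  nonnegative diagonal or a tensor with nonnegative entries.
  Then \eqref{eq:problem} can be solved with probability at least $3/4$ in
  time polynomial in $N$ and $1/\epsilon$.
  In particular, this holds for the Laplacian of any graph with
  nonnegative edge weights.
\end{corollary}

\begin{proof}
  We may assume that the diagonal is positive.
  For $I\subset[n]$, let $A_I$ be the subtensor with indices outside $I$.
  In both cases,
  \begin{equation}\label{eq:lieb}
    0\leq\per A_I\prod_{i\in I}a_{i\cdots i}\leq\per A.
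  \end{equation}
  For nonnegative tensors, the middle expression is a subsum of $\per A$.
  In the Hermitian case, $A$ is positive semidefinite.
  Lieb's inequality \cite{Lieb} states that the permanent of such a matrix
  is at least the product of the (nonnegative) permanents of two
  complementary principal submatrices, and \eqref{eq:lieb} follows by
  iterating it.

  Let $\delta=\epsilon/(8n)$, and let $\hat A$ be $A$ with its diagonal
  multiplied by $1+\delta$. Then
  $\per\hat A=\sum_I\delta^{|I|}\per A_I\prod_{i\in I}a_{i\cdots i}$.
  By \eqref{eq:lieb},
  \[
    \per A\leq\per\hat A\leq(1+\delta)^n\per A\leq(1+\epsilon/4)\per A.
  \]
  Apply Corollary~\ref{cor:main} to $\hat A$, with $\lambda=1+\delta$ and
  accuracy $\epsilon/2$.
\end{proof}

\subsection{Perfect matchings near a given one}

Let $H$ be an $m$-partite $m$-uniform hypergraph with a given perfect
matching $M_0$.
Suppose that each vertex of the first part lies in at most $\Delta$ edges
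outside $M_0$, where $\Delta\geq1$.
Following \cite{Barvinok19}, consider
\[
  f(z)=\sum_Mz^{|M\setminus M_0|},
\]
the sum being over the perfect matchings $M$ of $H$.

\begin{corollary}
  Fix $0<\delta<1$. For complex $z$ with $|z|\leq(1-\delta)/\Delta$, the
  value $f(z)$ can be approximated within relative error $\epsilon$ in
  deterministic polynomial time, with an exponent independent of $\Delta$.
  For real $0\leq z\leq1/\Delta$, endpoint included, it can be
  approximated in randomized polynomial time.
\end{corollary}

\begin{proof}
  Label each part by $[n]$ so that the edges of $M_0$ are the diagonal
  tuples.
  Then $f(z)$ is the permanent of the tensor with entries $1$ on $M_0$,
  $z$ on the other edges of $H$, and $0$ elsewhere.
  Apply Corollaries~\ref{cor:main} and~\ref{cor:psd}.
\end{proof}

\section{Summary}

We showed that permanents of complex tensors that are diagonally dominant
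by a fixed factor can be approximated in deterministic polynomial time,
where quasi-polynomial time was known (Corollary~\ref{cor:main}).
Measuring weak chaining by an exit time, we extended the result to
w.c.d.d.\ tensors, with a randomized algorithm that is polynomial in that
time (Theorem~\ref{thm:main}).
An inverse polynomial failure of dominance makes the problem NP-hard
(Theorem~\ref{thm:hard}), so the threshold is at $\lambda=1$.
For Hermitian matrices with nonnegative diagonal and for nonnegative
tensors, the threshold itself is tractable (Corollary~\ref{cor:psd}).
Two questions are left open: whether the deterministic algorithm can be
made polynomial in the exit time, and whether general w.d.d.\ tensors with
superpolynomial exit time are tractable (Remark~\ref{rem:open}).

\end{document}
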